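\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\UP}{\blacktriangle}
\newcommand{\DOWN}{\blacktriangledown}
\newcommand{\Up}{\vartriangle}
\newcommand{\RS}{\mathit{RS}}
\newcommand{\DM}{\mathit{DM}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\n}{{\sim}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ext}{ext}

\begin{document}

\title{The algebras of rough sets determined by arbitrary tolerances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the representation problem for the rough set algebras of arbitrary tolerances, with no assumption of distributivity. We prove that a bounded lattice with an antitone involution embeds into the rough set lattice of a tolerance if and only if it satisfies a single identity in three variables. Reflexive relations yield the same variety, and its equational theory is coNP-complete. We also characterize the complete rough set lattices of tolerances, and of reflexive relations, up to isomorphism. When the approximation operators are added to the signature, the algebras representable by tolerances again form a variety. We give an explicit equational basis for it and show that its finite members are exactly the rough set algebras of tolerances on finite sets. Finally, we prove that this variety cannot be defined by identities in finitely many variables.
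\end{abstract}

\maketitle

\section{Introduction}

In Z.~Pawlak's theory of rough sets \cite{Pawl82}, the available knowledge about a universe $U$ is a binary relation $R$ on $U$. A set $X \subseteq U$ is then described by its lower approximation $X^\DOWN$, the objects related only to members of $X$, and its upper approximation $X^\UP$, the objects related to some member of $X$. The pairs $(X^\DOWN,X^\UP)$ are the \emph{rough sets}. They form an ordered set
\[
\RS(R) = \{ (X^\DOWN,X^\UP) \mid X \subseteq U \}
\]
under coordinatewise inclusion, and complementation of $X$ induces an antitone involution $\n$ on it. The basic algebraic problem of the theory is to find the laws of these structures and to decide which abstract algebras they represent.

The answer is known for three kinds of relations. Equivalences correspond to regular double Stone algebras \cite{Com93,PomPom88}. J.~J\"arvinen and S.~Radeleczki showed that quasiorders correspond to Nelson algebras \cite{JR11}, and that tolerances induced by irredundant coverings correspond to regular pseudocomplemented Kleene algebras \cite{JR18,JR18b}. In all three cases the lattices are distributive.

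For a general \emph{tolerance}, that is, a reflexive and symmetric relation, much less is known. The ordered set $\RS(R)$ need not be a lattice, and its Dedekind--MacNeille completion $\DM(R)$, described in \cite{JR14,Uma15}, need not be modular. At the end of \cite{JR14}, J\"arvinen and Radeleczki proposed to study these completions and suggested that they might resemble the construction of A.~Sendlewski \cite{Sen90}. They later proved that $\DM(R)$ is a paraorthomodular pseudo-Kleene algebra for every reflexive $R$, and observed that not all pseudo-Kleene algebras arise in this way \cite{JR23}. Their recent papers \cite{JR24,JR26} determine when $\DM(R)$ is completely distributive and spatial, and when it belongs to various distributive classes. As far as we know, no representation theorem has been available outside the distributive case.

In this paper, we prove such theorems for all tolerances. With $\vee$, $\wedge$ and $\n$ as the operations, the one law
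\[
u \leq z \vee x \ \text{ and } \ u \leq z \vee \n x \quad \Longrightarrow \quad u = (u \wedge z) \vee (u \wedge \n u),
\]
which is equivalent to an identity, characterizes the subalgebras of rough set lattices (Theorem~\ref{Thm:Embedding}). We also describe the complete rough set lattices themselves (Theorem~\ref{Thm:Iso}). If rough sets may be approximated again, the algebras acquire one more unary operation. We axiomatize this richer class as well (Theorems~\ref{Thm:NegEmbedding} and \ref{Thm:NegIso}), and we prove that now infinitely many axioms are unavoidable (Theorem~\ref{Thm:NFB}).

Several ideas come from earlier work. The use of pairs of disjoint elements goes back to J.~A.~Kalman \cite{Kal58} and Sendlewski \cite{Sen90}. In the distributive case, Jalali described Kleene algebras by means of contact relations; see the account in \cite{CMM26}. Our notion of separated elements plays the same role. T.~Ivanova \cite{Iva22} and P.~Lipparini \cite{Lip23a} axiomatized the join-semilattices of sets with the overlap relation. Lemma~\ref{Lem:Basic}(e) and the identities $(\mathrm{S}_k)$ below are counterparts of Lipparini's two conditions, and the parity construction of Section~\ref{Sec:NFB} adapts the idea of his proof that those semilattices are not finitely axiomatizable \cite{Lip23b}. We use none of these results on contact relations in our proofs.

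The paper is organized as follows. Section~\ref{Sec:Prelim} rewrites $\DM(R)$ as a lattice of pairs of disjoint open sets. Section~\ref{Sec:Embedding} contains the embedding theorem and the complexity of the equational theory. In Section~\ref{Sec:Iso}, we characterize rough set lattices up to isomorphism. Section~\ref{Sec:Neg} treats the approximation operators, and Section~\ref{Sec:NFB} shows that their laws have no finite basis.

\section{Preliminaries: Rough sets, their completion, and interior systems}
\label{Sec:Prelim}

Let $R$ be a reflexive relation on $U$, and let $R(x) = \{y \mid x \, R \, y\}$ be the \emph{neighbourhood} of $x$. For $X \subseteq U$, we write $X^c = U \setminus X$ and
\[
X^\DOWN = \{x \mid R(x) \subseteq X\}, \quad
X^\UP = \{x \mid R(x) \cap X \neq \emptyset\}, \quad
X^\Up = \bigcup_{x \in X} R(x).
\]
The families of all sets of these forms are $\wp(U)^\DOWN$, $\wp(U)^\UP$ and $\wp(U)^\Up$. If $R$ is a tolerance, then $X^\Up = X^\UP$. The set of \emph{singletons} is $\mathcal{S} = \{x \mid R(x) = \{x\}\}$. We allow $U$ to be empty, which gives the one-element algebra.

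D.~Umadevi \cite{Uma15} proved that the Dedekind--MacNeille completion of $\RS(R)$ is
\begin{equation}\label{Eq:DM}
\DM(R) = \{ (A,B) \in \wp(U)^\DOWN \times \wp(U)^\UP \mid A^{\Up\UP} \subseteq B \text{ and } A \cap \mathcal{S} = B \cap \mathcal{S} \},
\end{equation}
ordered coordinatewise. In particular, $\RS(R) = \DM(R)$ whenever $\RS(R)$ is a complete lattice. An \emph{involution lattice} $(K,\vee,\wedge,\n,0,1)$ is a bounded lattice with an order-reversing map $\n$ such that $\n\n x = x$. The completion is an involution lattice with $\n(A,B) = (B^c,A^c)$.

For a tolerance $R$, we also consider the operation
\begin{equation}\label{Eq:NegRS}
\neg(A,B) = (A^{c\DOWN},A^{c\UP})
\end{equation}
on $\DM(R)$. If $x$ is the rough set of $X$, then $\n\neg x$ is the rough set of $X^\DOWN$ and $\neg\n x$ is the rough set of $X^\UP$. So, adding $\neg$ amounts to adding the two approximation operators. For tolerances induced by irredundant coverings, $\neg$ is the dual pseudocomplement \cite[Section~3]{JR18}.

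By a \emph{space} we mean a pair $(P,\OO)$, where $\OO \subseteq \wp(P)$ contains $P$ and is closed under arbitrary unions. Members of $\OO$ are called \emph{open}; their intersections need not be open. The largest open subset of $X$ is $\Int X$, and $\Ext X = \Int(X^c)$. A point $p$ is \emph{isolated} if $\{p\}$ is open. For a set $S$ of isolated points, we define
\[
\KK(\OO,S) = \{ (a,b) \in \OO \times \OO \mid a \cap b = \emptyset \text{ and } S \subseteq a \cup b \}
\]
and $\KK(\OO) = \KK(\OO,\emptyset)$. The coordinates of an element $x$ are denoted by $x^+$ and $x^-$. We put $x \leq y$ if $x^+ \subseteq y^+$ and $x^- \supseteq y^-$. Then $\KK(\OO,S)$ is a complete involution lattice with $\n(a,b) = (b,a)$ and
\begin{equation}\label{Eq:Ops}
\bigvee_i x_i = \Big( \bigcup_i x_i^+, \ \Int \bigcap_i x_i^- \Big), \qquad
\bigwedge_i x_i = \Big( \Int \bigcap_i x_i^+, \ \bigcup_i x_i^- \Big).
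\end{equation}
Note that $(a,\Ext a) \in \KK(\OO,S)$ for each open $a$. It is the least element whose first coordinate is $a$.

A reflexive relation $R$ determines the space $(U,\OO_R)$ with $\OO_R = \wp(U)^\Up$. Its open sets are the unions of neighbourhoods, and its isolated points are the singletons. An \emph{orthocomplementation} of a bounded lattice is an order-reversing involution sending each element to a complement. If $R$ is a tolerance, then $a^\bot = a^{c\UP}$ is an orthocomplementation of $\OO_R$ \cite[Section~3]{JR14}, and we equip each $\KK(\OO_R,S)$ with the operation
\begin{equation}\label{Eq:NegOpen}
\neg(a,b) = (a^\bot,\Ext a^\bot).
\end{equation}
The following lemma is a form of the interior--closure description of rough sets in \cite[Section~4]{JR14}.

\begin{lemma}\label{Lem:Open}
For a reflexive relation $R$, the map $(A,B) \mapsto (A^\Up,B^{c\Up})$ is an isomorphism from $\DM(R)$ onto $\KK(\OO_R,\mathcal{S})$ which sends $(X^\DOWN,X^\UP)$ to $(\Int X,\Ext X)$. If $R$ is a tolerance, it preserves $\neg$.
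\end{lemma}

\begin{proof}
Since $X^\Up \subseteq Y \iff X \subseteq Y^\DOWN$, the map $^\Up$ is an isomorphism from $\wp(U)^\DOWN$ onto $\OO_R$ with inverse $^\DOWN$, and $\Int X = X^{\DOWN\Up}$. Also, $B \in \wp(U)^\UP$ if and only if $B^c \in \wp(U)^\DOWN$. The inclusion $A^{\Up\UP} \subseteq B$ says that no neighbourhood of a point of $B^c$ meets $A^\Up$, that is, $A^\Up \cap B^{c\Up} = \emptyset$. In this case $A \subseteq B$, and the last condition in \eqref{Eq:DM} means that $\mathcal{S} \subseteq A \cup B^c$. A singleton belongs to a set $C \in \wp(U)^\DOWN$ if and only if it belongs to $C^\Up$. This proves the first claim. For a tolerance and $a = A^\UP$, we have $A^c = a^{\DOWN c} = a^\bot$. Hence $\neg(A,B)$ is the rough set of the open set $a^\bot$, and its image is \eqref{Eq:NegOpen}.
\end{proof}

Next we show that, up to isomorphism, every completion is itself a system of rough sets. It suffices to double points.

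\begin{lemma}\label{Lem:Double}
Let $R$ be a reflexive relation on $U$ and $S \subseteq \mathcal{S}$. There is a reflexive relation $R'$ on a set $U' \subseteq U \times \{0,1\}$ such that
\[ \RS(R') = \DM(R') \cong \KK(\OO_R,S). \]
If $R$ is a tolerance, then so is $R'$, and the isomorphism preserves $\neg$.
\end{lemma}

\begin{proof}
Let $U' = (U \times \{0\}) \cup (S^c \times \{1\})$, let $\pi \colon U' \to U$ be the projection, and put $u \, R' \, v$ if $\pi(u) \, R \, \pi(v)$. The open sets of $R'$ are the sets $\pi^{-1}(a)$ with $a \in \OO_R$, and its singletons form the set $\pi^{-1}(S)$. The map $\pi^{-1}$ is injective and commutes with the set operations and with $^\UP$. By Lemma~\ref{Lem:Open}, it induces an isomorphism $\KK(\OO_R,S) \cong \DM(R')$, which preserves $\neg$ when $R$ is a tolerance.

For $(a,b) \in \KK(\OO_R,S)$, let $X = \pi^{-1}(a) \cup ((a \cup b)^c \times \{0\})$. Every point outside $a \cup b$ has one copy in $X$ and one outside $X$. Therefore, $\Int X = \pi^{-1}(a)$ and $\Ext X = \pi^{-1}(b)$. So, each element of $\DM(R')$ is a rough set.
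\end{proof}

\section{Subalgebras of rough set lattices}
\label{Sec:Embedding}

We call an involution lattice $K$ a \emph{rough Kleene lattice} if for all $u,x,z \in K$,
\begin{equation}\tag{RK}\label{Eq:RK}
u \leq z \vee x \ \text{ and } \ u \leq z \vee \n x \quad \text{imply} \quad u = (u \wedge z) \vee (u \wedge \n u).
\end{equation}
Substituting $w \wedge (z \vee x) \wedge (z \vee \n x)$ for $u$ turns \eqref{Eq:RK} into an equivalent identity in $w,x,z$. Thus, rough Kleene lattices form a variety.

In any involution lattice, let $N = \{m \mid m \leq \n m\}$. This is a down-set containing every $x \wedge \n x$. We write
\[
x \preceq y \iff x \leq y \vee m \text{ for some } m \in N.
\]

\begin{lemma}\label{Lem:Sound}
Every subalgebra of $\KK(\OO)$ is a rough Kleene lattice in which $x \preceq y$ is equivalent to $x^+ \subseteq y^+$.
\end{lemma}

\begin{proof}
Suppose $u^+ \subseteq z^+$. Then $u^+ \cap z^- = \emptyset$, and by \eqref{Eq:Ops},
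\begin{equation}\label{Eq:Split}
(u \wedge z) \vee (u \wedge \n u) = (u^+, u^- \cup z^-) \vee (\emptyset, u^- \cup u^+) = (u^+,u^-) = u.
\end{equation}
The premises of \eqref{Eq:RK} give $u^+ \subseteq (z^+ \cup x^+) \cap (z^+ \cup x^-) = z^+$, so \eqref{Eq:RK} holds. By \eqref{Eq:Split}, $u^+ \subseteq z^+$ implies $u \preceq z$. The converse holds because $m^+ = \emptyset$ for all $m \in N$.
\end{proof}

\begin{lemma}\label{Lem:Basic}
The following assertions hold in every rough Kleene lattice.
\begin{enumerate}[\rm (a)]
\item $m \leq \n m'$ for all $m,m' \in N$, and $N$ is an ideal.
\item $x \preceq y$ if and only if $x = (x \wedge y) \vee (x \wedge \n x)$.
\item The relation $\preceq$ is a quasiorder containing $\leq$. If $x,y \preceq z$, then $x \vee y \preceq z$, and if $z \preceq x,y$, then $z \preceq x \wedge y$.
\item If $x \preceq y$ and $\n y \preceq \n x$, then $x \leq y$.
\item If $u \preceq z \vee x$ and $u \preceq z \vee \n x$, then $u \preceq z$.
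\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u = \n m' \vee m$. Then also $u \leq \n m' \vee \n m$, and \eqref{Eq:RK} gives $u = \n m' \vee (u \wedge \n u)$. Since $\n u \leq m' \leq \n m'$, we get $u = \n m'$, that is, $m \leq \n m'$. It follows that $m \vee m' \leq \n m \wedge \n m' = \n(m \vee m')$.

(b) If $x \leq y \vee m$ with $m \in N$, then also $x \leq y \vee \n m$, and \eqref{Eq:RK} applies. The converse is clear.

(c) Transitivity and the claim on joins follow from (a). Let $z \preceq x,y$. By (b), $z \preceq z \wedge x$. Since $z \wedge x \preceq y$, (b) also gives $z \wedge x \preceq z \wedge x \wedge y$. Hence $z \preceq x \wedge y$.

(d) There is $m \in N$ with $\n y \leq \n x \vee m$, that is, $x \wedge \n m \leq y$. By (a), $x \wedge \n x \leq x \wedge \n m \leq y$. Now (b) yields $x \leq y$.

(e) By (a), there is one $m \in N$ with $u \leq (z \vee m) \vee x$ and $u \leq (z \vee m) \vee \n x$. By \eqref{Eq:RK}, $u \preceq z \vee m \preceq z$.
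\end{proof}

Part (a) shows that \eqref{Eq:RK} implies Kleene's law $x \wedge \n x \leq y \vee \n y$. Conversely, every distributive Kleene algebra satisfies \eqref{Eq:RK}. Indeed, Kleene algebras are generated as a variety by the three-element chain \cite{Kal58}, which is $\KK(\OO)$ for a one-point space.

We say that a proper ideal $I$ of $K$ is \emph{total} if $x \in I$ or $\n x \in I$ for every $x \in K$. A total ideal contains $N$, so it is a down-set for $\preceq$. Total ideals will take the place of prime ideals.

\begin{lemma}\label{Lem:Zorn}
Let $K$ be a rough Kleene lattice, let $F$ be a filter which is an up-set for $\preceq$, and let $z \notin F$. Then some total ideal contains $z$ and is disjoint from $F$. In particular, if $x \not\preceq y$, then some total ideal contains $y$ but not $x$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, there is an ideal $I$ maximal among those containing $z$ and disjoint from $F$. Suppose that $x \notin I$ and $\n x \notin I$. By maximality, there are $f \in F$ and $i \in I$ with $f \leq i \vee x$ and $f \leq i \vee \n x$. Lemma~\ref{Lem:Basic}(e) gives $f \preceq i$, so $i \in F$, a contradiction. For the last claim, take $F = \{w \mid x \preceq w\}$, which is a filter by Lemma~\ref{Lem:Basic}(c).
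\end{proof}

\begin{lemma}\label{Lem:Canon}
Let $P$ be a set of total ideals of a rough Kleene lattice $K$ such that whenever $x \not\preceq y$, some member of $P$ contains $y$ but not $x$. Put $|x| = \{I \in P \mid x \notin I\}$, and let $\OO$ consist of all unions of such sets. Then $x \preceq y \iff |x| \subseteq |y|$, and
\[ h(x) = (|x|,|\n x|) \]
is an embedding of $K$ into $\KK(\OO)$.
\end{lemma}

\begin{proof}
The equivalence is immediate. Clearly $|0| = \emptyset$, $|1| = P$ and $|x \vee y| = |x| \cup |y|$, and totality means that $|x| \cap |\n x| = \emptyset$. By Lemma~\ref{Lem:Basic}(c), $|z| \subseteq |x| \cap |y|$ if and only if $|z| \subseteq |x \wedge y|$. Hence $|x \wedge y| = \Int(|x| \cap |y|)$, and $h$ is a homomorphism. It is injective by Lemma~\ref{Lem:Basic}(d).
\end{proof}

It remains to replace an arbitrary space by one that comes from a tolerance.

\begin{lemma}\label{Lem:Cover}
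Let $(P,\OO)$ be a space, and let $\mathcal{C} \subseteq \OO$ be such that $P \in \mathcal{C}$ and every open set is a union of members of $\mathcal{C}$. On $U = \{(p,C) \mid p \in C \in \mathcal{C}\}$, define a tolerance by
\[
(p,C) \, R \, (q,D) \iff q \in C \text{ and } p \in D.
\]
Then $\KK(\OO)$ embeds into $\KK(\OO_R)$.
\end{lemma}

\begin{proof}
Let $\pi \colon U \to P$ be the projection. It is surjective, and $R(p,C) \subseteq \pi^{-1}(C)$. By \eqref{Eq:Ops}, it is enough to prove that
\[ \Int \pi^{-1}(X) = \pi^{-1}(\Int X) \quad \text{for all } X \subseteq P, \]
since then $(a,b) \mapsto (\pi^{-1}(a),\pi^{-1}(b))$ is an embedding.

If $(q,D) \in \pi^{-1}(\Int X)$, choose $C \in \mathcal{C}$ with $q \in C \subseteq X$. Then $(q,D) \in R(q,C) \subseteq \pi^{-1}(X)$. Conversely, let $R(p,C) \subseteq \pi^{-1}(X)$. As $(q,P) \in R(p,C)$ for all $q \in C$, we have $C \subseteq X$. Therefore, $R(p,C) \subseteq \pi^{-1}(C) \subseteq \pi^{-1}(\Int X)$.
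\end{proof}

We can now state our first main result.

\begin{theorem}\label{Thm:Embedding}
For an involution lattice $K$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $K$ satisfies \eqref{Eq:RK}.
\item $K$ embeds into $\RS(R)$ for a tolerance $R$ such that $\RS(R)$ is a complete lattice.
\item $K$ embeds into $\DM(R)$ for a reflexive relation $R$.
\end{enumerate}
If $K$ is finite, the universe in {\rm (b)} can be chosen finite.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): By Lemma~\ref{Lem:Zorn}, Lemma~\ref{Lem:Canon} applies to the set of all total ideals, so $K$ embeds into some $\KK(\OO)$. Now apply Lemma~\ref{Lem:Cover} with $\mathcal{C} = \OO$ and Lemma~\ref{Lem:Double} with $S = \emptyset$. Each step preserves finiteness.

The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) follows from Lemmas~\ref{Lem:Open} and \ref{Lem:Sound}.
\end{proof}

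\begin{example}
The necessary conditions found in \cite{JR23} are not sufficient. The six-element ortholattice with atoms $x, \n x, z, \n z$ is a paraorthomodular pseudo-Kleene algebra. It violates \eqref{Eq:RK} with $u = 1$.
\end{example}

\begin{corollary}\label{Cor:coNP}
An identity of involution lattices holds in $\DM(R)$ for all tolerances $R$ if and only if it follows from \eqref{Eq:RK}. Deciding this is coNP-complete. If an identity of length $\ell$ does not follow from \eqref{Eq:RK}, it fails in the lattice $\RS(R)$ of a tolerance on $O(\ell^3)$ elements.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{Thm:Embedding}. Suppose that an identity of length $\ell$ fails in $\KK(\OO)$ under some valuation. Let $\mathcal{G}$ consist of $\emptyset$, $P$, and the coordinates of the values of all subterms. For all $a,b \in \mathcal{G}$ with $a \nsubseteq b$, choose a point of $a \setminus b$. Let $P'$ be the set of the $O(\ell^2)$ chosen points, put $a' = a \cap P'$, and let $\OO'$ consist of the unions of the $O(\ell)$ sets $a'$ with $a \in \mathcal{G}$.

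For $a,b \in \mathcal{G}$, we have $a \subseteq b \iff a' \subseteq b'$. Consequently, if $c = \Int(a \cap b)$ belongs to $\mathcal{G}$, then $c'$ is the interior of $a' \cap b'$ in $\OO'$. Restrict the valuation to $P'$. By induction, the value of each subterm in $\KK(\OO')$ is the restriction of its original value, so the identity still fails. The sets $a'$ and the restricted valuation form a certificate of failure that can be checked in polynomial time. Lemmas~\ref{Lem:Cover} and \ref{Lem:Double} turn it into a tolerance on $O(\ell^3)$ elements.

For hardness, read a formula $\varphi$ in conjunctive normal form as a term. If $\varphi$ is satisfiable, then $\varphi \leq \n\varphi$ fails in the two-element Boolean algebra. Conversely, if $\varphi \leq \n\varphi$ fails in some $\KK(\OO)$, then there is a point $p \in \varphi^+$. Each clause has a literal $t$ with $p \in t^+$, and no two such literals are opposite. Hence $\varphi$ is satisfiable.
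\end{proof}

\section{Rough set lattices up to isomorphism}
\label{Sec:Iso}

Let $K$ be a rough Kleene lattice. An element $p$ is \emph{total} if its principal ideal is total, that is, if $p \neq 1$ and each $x$ satisfies $x \leq p$ or $\n x \leq p$. Elements $x$ and $y$ are \emph{separated} if there is $w \in K$ with $x \preceq w$ and $y \preceq \n w$. This relation is symmetric, and it is preserved when $x$ and $y$ decrease in the sense of $\preceq$. We say that $K$ is \emph{full} if it is complete and the following conditions hold:
\begin{enumerate}[({F}1)]
\item If $x \not\preceq y$, there is a total $p$ with $y \leq p$ and $x \nleq p$.
\item If $x$ and $y$ are not separated, there is a total $p$ with $x \nleq p$ and $y \nleq p$.
\end{enumerate}
If $K$ is complete, we put $\nu = \bigvee N$. By Lemma~\ref{Lem:Basic}(a), $\nu \leq \n\nu$, so $\nu$ is the greatest element of $N$. In $\KK(\OO,S)$ we have $\nu = (\emptyset,S)$, and the interval $[\nu,1] = \{(a,S \setminus a) \mid a \in \OO\}$ is isomorphic to $\OO$.

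The next proposition is a Sendlewski-type description that does not require distributivity.

\begin{proposition}\label{Prop:Full}
An involution lattice is a full rough Kleene lattice if and only if it is isomorphic to $\KK(\OO,S)$ for a space $(P,\OO)$ and a set $S$ of isolated points. If it is finite, $P$ can be chosen finite.
\end{proposition}

\begin{proof}
($\Leftarrow$)\, For $t \in P$, let $p_t = \bigvee\{x \mid t \notin x^+\}$. By \eqref{Eq:Ops}, $x \leq p_t \iff t \notin x^+$, and so $p_t$ is total. Condition (F1) now follows from Lemma~\ref{Lem:Sound}. If $x^+ \cap y^+ = \emptyset$, then $w = (x^+,\Ext x^+)$ separates $x$ and $y$. Hence, elements that are not separated have a point $t \in x^+ \cap y^+$, and $p_t$ satisfies (F2).

($\Rightarrow$)\, Let $K$ be full, and let $P$ be the set of its total elements, identified with their principal ideals. By (F1), Lemma~\ref{Lem:Canon} gives an embedding $h \colon K \to \KK(\OO)$, where $|x| = \{p \in P \mid x \nleq p\}$. Since $|\bigvee_i x_i| = \bigcup_i |x_i|$, every open set is of the form $|x|$. Put $S = |\n\nu|$, so that $h(\nu) = (\emptyset,S)$. As $\n\nu \leq x \vee \n x$, we have $S \subseteq |x| \cup |\n x|$ for all $x$. Thus, for $p \in S$ and $x \in K$, exactly one of $x$ and $\n x$ is below $p$.

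We show that each $p \in S$ is isolated. Let $t = \n p \wedge \n\nu$. Since $\nu \leq p$, we have $\n t = p$. Therefore, $t \nleq p$, that is, $p \in |t|$. If $q \in |t|$, then $q \in S$ and $p = \n t \leq q$. If we had $q \nleq p$, then both $q$ and $\n q \leq p$ would be below $q$, which is impossible. Hence $q = p$ and $|t| = \{p\}$.

So, $h$ maps $K$ into $\KK(\OO,S)$. Let $(a,b) \in \KK(\OO,S)$, say $a = |x|$ and $b = |y|$. Since $a \cap b = \emptyset$, (F2) gives $w$ with $a \subseteq |w|$ and $b \subseteq |\n w|$. Then $h(x \wedge w) = (a,c)$ for some open $c \supseteq b$ disjoint from $a$, and $h(\n y \wedge \nu) = (\emptyset,b \cup S)$. Because $S \subseteq a \cup b$, we have $c \cap (b \cup S) = b$. Therefore,
\[ h\big( (x \wedge w) \vee (\n y \wedge \nu) \big) = (a,b), \]
and $h$ is surjective.
\end{proof}

By \cite[Proposition~3.3]{JR14}, every complete ortholattice is isomorphic to $\wp(U)^\UP$ for some tolerance. We need a version in which the points are prescribed, because they determine which open sets are disjoint.

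\begin{lemma}\label{Lem:Ortho}
Let $(P,\OO)$ be a space and let $^\bot$ be an orthocomplementation of the lattice $\OO$. Then there is a tolerance $R$ on $P$ such that $\OO_R = \OO$ and $a^\bot = a^{c\UP}$ for all $a \in \OO$.
\end{lemma}

\begin{proof}
Let $M_p = \Ext\{p\}$, and define $R(p) = M_p^\bot$. An open set contains $q$ if and only if it is not included in $M_q$. So, $q \in R(p)$ means that $M_p^\bot \nsubseteq M_q$, which is symmetric in $p$ and $q$. If $p \notin R(p)$, then $M_p = M_p \cup M_p^\bot = P$, which is false. Hence $R$ is a tolerance, and its neighbourhoods belong to $\OO$.

Each $a \in \OO$ is the meet in $\OO$ of the sets $M_p$ with $p \notin a$. Therefore, $a^\bot = \bigcup_{p \notin a} R(p) = a^{c\UP}$. As $^\bot$ is surjective, this also shows that $\OO \subseteq \OO_R$.
\end{proof}

\begin{theorem}\label{Thm:Iso}
Let $K$ be a complete involution lattice.
\begin{enumerate}[\rm (a)]
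\item $K \cong \RS(R)$ for some reflexive relation $R$ if and only if $K$ is a full rough Kleene lattice.
\item $K \cong \RS(R)$ for some tolerance $R$ if and only if $K$ is a full rough Kleene lattice and its interval $[\nu,1]$ admits an orthocomplementation.
\end{enumerate}
Both statements remain true with $\DM(R)$ in place of $\RS(R)$.
\end{theorem}

\begin{proof}
($\Rightarrow$)\, By Lemma~\ref{Lem:Open} and Proposition~\ref{Prop:Full}, $\DM(R)$ is a full rough Kleene lattice with $[\nu,1] \cong \OO_R$. For a tolerance, $\OO_R$ is an ortholattice.

($\Leftarrow$)\, By Proposition~\ref{Prop:Full}, we may assume that $K = \KK(\OO,S)$ for a space $(P,\OO)$. In case (b), $\OO \cong [\nu,1]$ has an orthocomplementation, and Lemmas~\ref{Lem:Ortho} and \ref{Lem:Double} complete the proof. In case (a), let
\[
U = \{ (p,a) \mid p \in a \in \OO, \text{ and } a = \{p\} \text{ if } p \in S \}.
\]
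The projection $\pi \colon U \to P$ is surjective. Define a reflexive relation by $R(p,a) = \pi^{-1}(a)$. Each $a \in \OO$ either has a point outside $S$ or is a union of sets $\{p\}$ with $p \in S$. Hence $\OO_R = \{\pi^{-1}(a) \mid a \in \OO\}$. The points of $\pi^{-1}(S)$ are singletons, so $K \cong \KK(\OO_R,\pi^{-1}(S))$, and Lemma~\ref{Lem:Double} applies.
\end{proof}

Nelson algebras and regular pseudocomplemented Kleene algebras on algebraic lattices are rough set algebras by \cite{JR11} and \cite{JR18}. If all reflexive relations are admitted, no condition beyond Kleene's law is needed.

\begin{corollary}\label{Cor:Kleene}
Every distributive Kleene algebra $K$ whose lattice is algebraic, and in particular every finite one, is isomorphic to $\RS(R)$ for a reflexive relation $R$.
\end{corollary}

\begin{proof}
The lattice is isomorphic to a complete ring of sets \cite[Section~2]{JR18}, so each element is a join of completely join-prime elements. Let $J_x$ be the set of completely join-prime $j \leq x$ with $j \nleq \nu$. For such $j$, the relation $j \preceq w$ means $j \leq w$.

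If $x \not\preceq y$, there is $j \in J_x$ with $j \nleq y$. Since $j \nleq w \wedge \n w$ for all $w$, the element $\bigvee\{z \mid j \nleq z\}$ is total, and it satisfies (F1).

Let $x$ and $y$ not be separated. If all $j \in J_x$ and $k \in J_y$ were separated by elements $w_{jk}$, then $\bigvee_j \bigwedge_k w_{jk}$ would separate $x$ and $y$. So, some $j \in J_x$ and $k \in J_y$ are not separated. The element $p = \bigvee\{z \mid j \nleq z \text{ and } k \nleq z\}$ is above neither $j$ nor $k$. If $w$ is above $j$ or $k$, then $\n w$ is above neither of them. Thus, $p$ is total and satisfies (F2). Now apply Theorem~\ref{Thm:Iso}(a).
\end{proof}

\section{Rough set algebras with approximation operators}
\label{Sec:Neg}

We now include the operation \eqref{Eq:NegRS}. A \emph{weak negation} on a rough Kleene lattice is a unary operation $\neg$ such that
\begin{enumerate}[({N}1)]
\item $x \preceq y$ implies $\neg y \leq \neg x$;
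\item $\neg\neg x \leq x$ and $x \preceq \neg\neg x$;
\item $x \wedge \neg x \preceq 0$.
\end{enumerate}
These conditions are equational. Indeed, $\preceq$ is defined by an equation by Lemma~\ref{Lem:Basic}(b), and (N1) is equivalent to $\neg y \leq \neg(x \wedge (y \vee (z \wedge \n z)))$.

Put $x^{[0]} = x$ and $x^{[1]} = \n x$. For $k \geq 1$, $\sigma \in \{0,1\}^k$ and $\Sigma \subseteq \{0,1\}^k$, consider the terms
\[
j_\sigma = x_1^{[\sigma_1]} \vee \cdots \vee x_k^{[\sigma_k]}, \qquad
u_\Sigma = \bigwedge_{\sigma \in \Sigma} j_\sigma, \qquad
v_\Sigma = \bigwedge_{\sigma \notin \Sigma} j_\sigma,
\]
where an empty meet is $1$. Let $(\mathrm{S}_k)$ be the finite set of identities
\begin{equation}\tag{$\mathrm{S}_k$}
v_\Sigma \preceq \n\neg\neg u_\Sigma \qquad (\Sigma \subseteq \{0,1\}^k).
\end{equation}
A \emph{tolerance rough algebra} is a rough Kleene lattice with a weak negation satisfying $(\mathrm{S}_k)$ for all $k$. We write $x \approx y$ if $x \preceq y \preceq x$. By Lemma~\ref{Lem:Basic}(c), this is a lattice congruence, and $\preceq$ induces the order of $K/{\approx}$.

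\begin{lemma}\label{Lem:Weak}
Let $\neg$ be a weak negation on a rough Kleene lattice $K$.
\begin{enumerate}[\rm (a)]
\item $\neg$ induces an orthocomplementation of $K/{\approx}$, and $\neg\neg\neg x = \neg x$.
\item $x \preceq y$ if and only if $\neg\neg x \leq y$.
\item $x$ and $y$ are separated if and only if $y \preceq \n\neg\neg x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (N1) and (N2), $\neg$ induces an order-reversing involution of $K/{\approx}$. It is an orthocomplementation by (N3) and De~Morgan's laws. The equation follows from $\neg\neg x \approx x$ and (N1).

(b) If $x \preceq y$, then $\neg\neg x \leq \neg\neg y \leq y$. The converse follows from (N2).

(c) If $x \preceq w$ and $y \preceq \n w$, then $\n w \leq \n\neg\neg x$ by (b). For the converse, take $w = \neg\neg x$.
\end{proof}

Hence $(\mathrm{S}_k)$ states that $u_\Sigma$ and $v_\Sigma$ are separated.

\begin{lemma}\label{Lem:NegSound}
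In any $\KK(\OO)$, we have $u_\Sigma^+ \cap v_\Sigma^+ = \emptyset$. For every tolerance $R$, the algebra $\DM(R)$ is a tolerance rough algebra.
\end{lemma}

\begin{proof}
A point $t$ misses one of $x_i^+$ and $x_i^-$ for each $i$. So, $t \notin j_\sigma^+$ for some $\sigma$, and $t$ misses $u_\Sigma^+$ or $v_\Sigma^+$. In $\KK(\OO_R,\mathcal{S})$, formula \eqref{Eq:NegOpen} gives $\neg\neg x = (x^+,\Ext x^+)$. Conditions (N1)--(N3) follow from Lemma~\ref{Lem:Sound} and the fact that $^\bot$ is an orthocomplementation. Finally, $(\mathrm{S}_k)$ says that $v_\Sigma^+ \subseteq \Ext u_\Sigma^+$.
\end{proof}

The identities $(\mathrm{S}_k)$ provide a second way of producing total ideals.

\begin{lemma}\label{Lem:Compact}
Let $F$ be a filter of a tolerance rough algebra $K$, and let $z \in K$ be separated from no member of $F$. Then some total ideal is disjoint from $F \cup \{z\}$.
\end{lemma}

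\begin{proof}
For a finite nonempty $E \subseteq K$ and $\sigma \in \{0,1\}^K$, let $j(E,\sigma) = \bigvee_{x \in E} x^{[\sigma(x)]}$. For $y \in F$, the set
\[
T(E,y) = \{ \sigma \mid z \not\preceq j(E,\sigma) \text{ and } y \not\preceq j(E,\sigma) \}
\]
is closed in the compact product space $\{0,1\}^K$. Suppose that it is empty. Write $E = \{x_1,\dots,x_k\}$ and $\Sigma = \{\sigma \in \{0,1\}^k \mid z \preceq j_\sigma\}$. Then $z \preceq u_\Sigma$ and $y \preceq v_\Sigma$ by Lemma~\ref{Lem:Basic}(c). So, $z$ and $y$ are separated by $(\mathrm{S}_k)$, a contradiction.

Since $T(E \cup E',y \wedge y') \subseteq T(E,y) \cap T(E',y')$, compactness gives a $\sigma$ belonging to all of these sets. The ideal generated by $\{x^{[\sigma(x)]} \mid x \in K\}$ is disjoint from $F \cup \{z\}$, and it is total.
\end{proof}

\begin{theorem}\label{Thm:NegEmbedding}
For an algebra $(K,\vee,\wedge,\n,\neg,0,1)$, the following are equivalent:
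\begin{enumerate}[\rm (a)]
\item $K$ is a tolerance rough algebra.
\item $K$ embeds into $\RS(R)$ for a tolerance $R$ such that $\RS(R)$ is a complete lattice.
\item $K$ embeds into $\DM(R)$ for a tolerance $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) follows from Lemma~\ref{Lem:NegSound}.

(a)$\Rightarrow$(b): Let $P$ be the set of all total ideals, with $|x|$ and $h$ as in Lemma~\ref{Lem:Canon}. For $I \in P$, put $F_I = \{y \mid \neg y \in I\}$. By Lemma~\ref{Lem:Weak}(a), $F_I$ is a filter and an up-set for $\preceq$. Define
\[ I \, R \, J \iff F_I \cap J = \emptyset. \]
If $y \in F_I \cap J$, then $\neg y \in F_J \cap I$, so $R$ is symmetric. It is reflexive because $y \vee \neg y \approx 1$. By Lemma~\ref{Lem:Double}, it suffices to show that $h$ embeds $K$ into $\KK(\OO_R)$.

We have $I \in |x|^{c\UP}$ if and only if some total ideal contains $x$ and is disjoint from $F_I$. By Lemma~\ref{Lem:Zorn}, this means that $x \notin F_I$. Therefore,
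\[ |\neg x| = |x|^{c\UP}. \]
It follows that $|x| = |\neg\neg x|$ belongs to $\OO_R$ and $|\neg x| = |x|^\bot$. Moreover,
\[
|x \wedge y| = |\neg(\neg x \vee \neg y)| = (|x|^\bot \cup |y|^\bot)^\bot,
\]
which is the meet of $|x|$ and $|y|$ in $\OO_R$. Thus, $h$ is an embedding of involution lattices into $\KK(\OO_R)$.

It remains to prove that $h$ preserves $\neg$. By \eqref{Eq:NegOpen}, we have to show that $|d| = \Ext|\neg x|$ in $\OO_R$, where $d = \n\neg x$. The set $|d|$ is open and disjoint from $|\neg x|$. Conversely, let $R(I)$ be a neighbourhood disjoint from $|\neg x|$, and suppose that $d \notin F_I$. Then no $y \in F_I$ satisfies $y \preceq d$. Since $d = \n\neg\neg(\neg x)$, Lemma~\ref{Lem:Weak}(c) shows that $\neg x$ is separated from no member of $F_I$. Lemma~\ref{Lem:Compact} now gives $J \in R(I) \cap |\neg x|$, a contradiction. Hence $d \in F_I$. So, no $J \in R(I)$ contains $d$, that is, $R(I) \subseteq |d|$.
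\end{proof}

For finite algebras, the identities characterize the rough set algebras themselves.

\begin{theorem}\label{Thm:NegIso}
\mbox{}
\begin{enumerate}[\rm (a)]
\item A complete rough Kleene lattice with a weak negation is isomorphic, with $\neg$ preserved, to $\RS(R)$ for some tolerance $R$ if and only if it is full.
\item Up to isomorphism, the finite tolerance rough algebras are exactly the algebras $\RS(R)$, where $R$ is a tolerance on a finite set and $\RS(R)$ is a lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fullness is necessary by Theorem~\ref{Thm:Iso}. Conversely, we may assume by Proposition~\ref{Prop:Full} that the lattice is $K = \KK(\OO,S)$. The map $x \mapsto x^+$ identifies $K/{\approx}$ with $\OO$, so $\neg$ induces an orthocomplementation $^\bot$ of $\OO$. By Lemma~\ref{Lem:Weak}, $\neg x = \neg\neg(\neg x)$ is the least element of its $\approx$-class. Hence $\neg$ is given by \eqref{Eq:NegOpen}. Now apply Lemmas~\ref{Lem:Ortho} and \ref{Lem:Double}.

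(b) In a finite tolerance rough algebra, all ideals are principal. So, (F1) follows from Lemma~\ref{Lem:Zorn}, and (F2) follows from Lemma~\ref{Lem:Compact} applied to a principal filter. The construction in (a) gives a finite universe. The converse is Lemma~\ref{Lem:NegSound}.
\end{proof}

\section{Nonexistence of a finite basis}
\label{Sec:NFB}

The three classical varieties mentioned in the introduction are finitely based, and so is the variety of rough Kleene lattices. We show that tolerance rough algebras behave differently.

Fix an odd $k \geq 3$. Let $Q$ be the set of vectors $p = (p_0,\dots,p_k) \in \{0,1\}^{k+1}$ with an even number of ones. For $\varepsilon \in \{0,1\}$, let $C_\varepsilon = \{c_{i,\varepsilon} \mid 0 \leq i \leq k\}$ be a set of new points, and put $U = Q \cup C_0 \cup C_1$. Let $R$ be the least tolerance on $U$ which includes $Q^2$, $C_0^2$ and $C_1^2$, and which relates $c_{i,\varepsilon}$ to each $p \in Q$ with $p_i = \varepsilon$. We denote
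\[
H_{i,\varepsilon} = R(c_{i,\varepsilon}) = C_\varepsilon \cup \{p \in Q \mid p_i = \varepsilon\}.
\]

The neighbourhood of a point of $Q$ includes $Q$, so it meets every neighbourhood. Also, $H_{i,\varepsilon}$ meets $H_{j,\eta}$ whenever $i \neq j$. Hence, the only pairs of disjoint neighbourhoods are $\{H_{i,0},H_{i,1}\}$. It follows that these are also the only pairs of disjoint nonempty open sets. Thus, $\KK(\OO_R)$ consists of the pairs having an empty coordinate, together with
\[ e_i = (H_{i,0},H_{i,1}) \quad \text{and} \quad \n e_i \qquad (0 \leq i \leq k). \]

Let $A_k = \KK(\OO_R) \setminus \{e_0,\n e_0\}$. Suppose that $x \vee y = e_0$. Then one of the two elements, say $x$, has $x^+ \neq \emptyset$. Since $x^- \supseteq H_{0,1}$, we get $x = e_0$. The same argument works for $\n e_0$. So, $A_k$ is closed under $\vee$ and $\n$, and it is a rough Kleene lattice. Its elements $x$ and $y$ are separated in $A_k$ if and only if
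\begin{equation}\label{Eq:Sep}
x^+ \cap y^+ = \emptyset \quad \text{and} \quad \{x^+,y^+\} \neq \{H_{0,0},H_{0,1}\}.
\end{equation}

For $a \in \OO_R$, let $d(a)$ be the largest $b$ with $(a,b) \in A_k$. Explicitly, $d(H_{0,\varepsilon}) = \emptyset$, and $d(a) = \Ext a$ for all other $a$. The map $d$ is order-reversing, because each $H_{i,\varepsilon}$ is a minimal nonempty open set. We equip $A_k$ with the operation
\[ \neg(a,b) = (a^\bot,d(a^\bot)), \quad \text{where } a^\bot = a^{c\UP}. \]
Then $\neg\neg(a,b) = (a,d(a))$, and (N1)--(N3) follow from Lemma~\ref{Lem:Sound}.

\begin{lemma}\label{Lem:Fails}
The algebra $A_k$ does not satisfy $(\mathrm{S}_k)$.
\end{lemma}

\begin{proof}
Take $x_i = e_i$ for $1 \leq i \leq k$, so that $j_\sigma^+ = H_{1,\sigma_1} \cup \cdots \cup H_{k,\sigma_k}$. Let $\varepsilon$ be the parity of $\sigma_1 + \cdots + \sigma_k$. We claim that $H_{0,\varepsilon} \subseteq j_\sigma^+$. Because $k$ is odd, some $\sigma_i$ equals $\varepsilon$, so $C_\varepsilon \subseteq j_\sigma^+$. If $p \in Q \setminus j_\sigma^+$, then $p_i = 1 - \sigma_i$ for all $i \geq 1$. Hence $p_0 \equiv k - \varepsilon \pmod 2$, and $p \notin H_{0,\varepsilon}$. This proves the claim.

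Let $\Sigma$ be the set of $\sigma$ with even sum. Then $u_\Sigma^+ \supseteq H_{0,0}$ and $v_\Sigma^+ \supseteq H_{0,1}$. These two open sets are disjoint by Lemma~\ref{Lem:NegSound}, so both inclusions are equalities. By \eqref{Eq:Sep}, $u_\Sigma$ and $v_\Sigma$ are not separated.
\end{proof}

\begin{lemma}\label{Lem:Local}
If $k > 16^m$, then every subalgebra $B$ of $A_k$ generated by $m$ elements is a tolerance rough algebra.
\end{lemma}

\begin{proof}
A permutation of the indices $1,\dots,k$ induces an automorphism of $R$, and hence an automorphism of $A_k$ that preserves $\neg$. An open set $a$ either includes $Q$ or is a union of sets $H_{i,\varepsilon}$. Define the \emph{type} of an index $i$ in $a$ to be $\{\varepsilon \mid c_{i,\varepsilon} \in a\}$ in the first case, and $\{\varepsilon \mid H_{i,\varepsilon} \subseteq a\}$ otherwise. There are four types, and the transposition of two indices of the same type fixes $a$.

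The generators of $B$ have $2m$ coordinates. Since $k > 4^{2m}$, there are distinct $i,i' \in \{1,\dots,k\}$ whose transposition fixes all generators, and hence all elements of $B$. It moves $e_i$ and $\n e_i$, so these elements are not in $B$.

Let $x_1,\dots,x_l \in B$ and $\Sigma \subseteq \{0,1\}^l$. Each $x_r$ has an empty coordinate or equals $e_t$ or $\n e_t$ with $t \notin \{0,i\}$. So, we can choose $\sigma$ such that
\[ j_\sigma^+ \subseteq \bigcup_{t \notin \{0,i\}} H_{t,0}. \]
There are two points $p \in Q$ with $p_t = 1$ for all $t \notin \{0,i\}$. They lie outside $j_\sigma^+$, one in $H_{0,0}$ and the other in $H_{0,1}$. One of $u_\Sigma^+$ and $v_\Sigma^+$ is included in $j_\sigma^+$, and therefore differs from both $H_{0,0}$ and $H_{0,1}$. By Lemma~\ref{Lem:NegSound} and \eqref{Eq:Sep}, $u_\Sigma$ and $v_\Sigma$ are separated in $A_k$. By Lemma~\ref{Lem:Weak}(c), this instance of $(\mathrm{S}_l)$ holds in $A_k$, and hence in $B$.
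\end{proof}

\begin{theorem}\label{Thm:NFB}
The variety of tolerance rough algebras cannot be defined by any set of identities in finitely many variables. In particular, it is not finitely axiomatizable in first-order logic.
\end{theorem}

\begin{proof}
Given $m$, choose an odd $k > 16^m$. By Lemma~\ref{Lem:Local}, $A_k$ satisfies every identity in at most $m$ variables that holds in the variety. By Lemma~\ref{Lem:Fails}, $A_k$ does not belong to the variety. The last claim follows because, by compactness, a finitely axiomatizable variety has a finite equational basis.
\end{proof}

\begin{remark}
The involution lattice $A_k$ satisfies (F1), as every finite rough Kleene lattice does. Its interval $[\nu,1] \cong \OO_R$ is orthocomplemented. By Theorem~\ref{Thm:NegIso}(a) and Lemma~\ref{Lem:Fails}, it is not full. So, (F2) cannot be omitted from Theorem~\ref{Thm:Iso}, and Corollary~\ref{Cor:Kleene} does not extend to all finite rough Kleene lattices.
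\end{remark}

\section{Some concluding remarks}

We have characterized the rough set algebras of arbitrary tolerances, both up to embedding and, for complete lattices, up to isomorphism. In the language of involution lattices, \eqref{Eq:RK} is all that remains of the distributive law. The identities of this language do not detect the symmetry of the relation. Symmetry appears in the isomorphism theorem, where it corresponds exactly to the existence of an orthocomplementation on one interval. It also makes no difference to the class of algebras obtained whether we work with completions or only with relations whose rough sets already form a complete lattice.

With the approximation operators in the language, the representable algebras still form a variety, but each finite set of its identities admits a finite nonrepresentable model. Two questions seem natural. The first is to determine the complexity of the equational theory of tolerance rough algebras. The second is to axiomatize the operation \eqref{Eq:NegRS} for reflexive relations that are not symmetric, where it need no longer come from an orthocomplementation.

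\end{document}
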